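\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\rel}{\mathrm{rel}}

\begin{document}

\title{Koszul-Brylinski Homology of Elliptic Poisson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
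We compute the Koszul-Brylinski homology of the Poisson algebras $q_n(E)$ of Feigin and Odesskii, for every $n\geq3$ and every elliptic curve $E$, in all degrees and all weights. The key point is that the homology of weight $s$ is governed by the twisted cohomology of a space of configurations of $s$ points on $E$. We deduce the holomorphic Poisson cohomology of the corresponding structure on $\PP^{n-1}$ and the Hochschild homology of the very general Sklyanin algebra of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{OF}, Odesskii \& Feigin attached to an elliptic curve $E$ and an integer $n\geq 3$ a quadratic Poisson bracket on the polynomial ring $A$ in $n$ variables. The resulting Poisson algebra $q_n(E)$ is the semiclassical limit of the Sklyanin algebra, and its bracket descends to a holomorphic Poisson structure on $\PP^{n-1}$. Its Koszul-Brylinski homology~\cite{Koszul,Brylinski} was computed by Van den Bergh~\cite{VdB} for $n=3$ (see also Pichereau~\cite{Pichereau}) and by Tagne Pelap~\cite{TP1} for $n=4$. Both computations express the bracket as a Jacobian determinant, which is only possible for $n\leq4$. For odd $n$, Pym \& Schedler~\cite{PS} related the Poisson cohomology of $\PP^{n-1}$ to the topology of the open symplectic leaf and determined it in degree $2$. As far as we know, the homology of $q_n(E)$ has not been computed for any $n\geq5$.

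In this note, we compute it for all $n$. Set
\begin{equation}\label{beta}
\beta_d(t)=\sum_{0\leq 2j\leq d-1}(j+1)\,t^{d-1-2j}+\sum_{0\leq 2j\leq d-4}(j+1)\,t^{d-4-2j}.
\end{equation}
Given a weight $s\geq1$, put $d=\gcd(n,2s)$ and $e=2s/d$. We prove that
\begin{equation}\label{main}
\sum_p\dim H_p(A)_s\,t^p=\frac nd\,(1+t)\cdot
\begin{cases}
\beta_d(t)&\text{if $n$ is odd,}\\[2pt]
(e-1)\,\beta_d(t)+(e+1)\,d/2&\text{if $n$ is even.}
\end{cases}
\end{equation}

The proof starts from the observation that, in weight $s$, the Koszul-Brylinski operator is a twisted de Rham differential on $E^s$. The homology is therefore given by the cohomology of a rank one local system on a configuration space of $E$. Conjugating this local system by a field automorphism replaces $n$ by $d$. The Casimir functions then reduce the problem to two local systems, which can be handled directly.

As a consequence, the Poisson cohomology of $\PP^{n-1}$ has the same dimensions as the singular cohomology of the complement of the dual hypersurface of the elliptic normal curve. Finally we show that~\eqref{main} also gives the Hochschild homology of the very general $n$-dimensional Sklyanin algebra, which was known for $n=3$~\cite{VdB} and $n=4$~\cite{TP2}. We do not treat the more general brackets $q_{n,k}(E)$ with $k>1$. For the Koszul-Brylinski homology of holomorphic Poisson manifolds and its relation to Poisson cohomology, see Sti\'enon~\cite{Stienon}.

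\section{Elliptic Poisson algebras}

Let $E=\CC/(\ZZ+\tau\ZZ)$, let $\theta$ be the odd Jacobi theta function, and let $\zeta=\theta'/\theta$. Thus $\zeta$ is odd, $\zeta(z+1)=\zeta(z)$ and $\zeta(z+\tau)=\zeta(z)-2\pi i$. For $n\geq1$, set $L=\cO_E(n\cdot0)$. We view $V=H^0(E,L)$ as the space of entire functions with the same quasi-periodicity as $\theta^n$, and the elements of $V^{\otimes s}$ as functions of $z_1,\dots,z_s$. We write $\partial_i=\partial/\partial z_i$ and $\zeta_{ij}=\zeta(z_i-z_j)$.

The operator
\[ r=\partial_1-\partial_2-n\,\zeta_{12} \]
takes antisymmetric elements of $V\otimes V$ to symmetric ones. The algebra $q_n(E)$ is the symmetric algebra $A=SV$, endowed with the Poisson bracket for which $\{f,g\}$ is the image in $S^2V$ of $r(f\otimes g-g\otimes f)$, for all $f,g\in V$. This is the functional realization of Feigin \& Odesskii~\cite{OF,Odesskii}. The bracket vanishes if $n=1$. It also vanishes if $n=2$, since $\wedge^2V$ is then spanned by $\theta(z_1-z_2)\theta(z_1+z_2)$.

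Let $\pi$ be the Poisson bivector field on $V^*$. The Koszul-Brylinski operator $\partial_\pi=i_\pi d-d\,i_\pi$ acts on the algebraic forms $\Omega^\bullet_A$ and preserves the weight, where $f$ and $df$ have weight $1$ for $f\in V$. We denote the subcomplex of weight $s$ by $K_s$ and its homology by $H_*(A)_s$. In weight $0$, the homology is $\CC$, in degree $0$.

The following description of the bracket also goes back to Feigin \& Odesskii.

\begin{lem}\label{boson}
Let $z_1,\dots,z_j\in\CC$ be distinct modulo the lattice and let $w_1,\dots,w_j\in\CC$. The map $(z,w)\mapsto\sum_\alpha w_\alpha\,\ev_{z_\alpha}\in V^*$ relates $\pi$ to the bivector field given by
\[ \{z_\alpha,z_\beta\}=0,\quad\{z_\alpha,w_\beta\}=(2-n\delta_{\alpha\beta})\,w_\beta,\quad\{w_\alpha,w_\beta\}=-2n\,\zeta_{\alpha\beta}\,w_\alpha w_\beta\quad(\alpha\neq\beta). \]
\end{lem}

\begin{proof}
Write $f_\alpha=f(z_\alpha)$ and $F=f\otimes g-g\otimes f$. The value of $\{f,g\}$ at the point in question is $\sum_{\alpha,\beta}w_\alpha w_\beta\,(rF)(z_\alpha,z_\beta)$. Since $(rF)(z,z)=(2-n)(f'g-g'f)(z)$, this equals
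\[ \sum_{\alpha,\beta}(2-n\delta_{\alpha\beta})\,w_\alpha w_\beta\,(f'_\alpha g_\beta-g'_\alpha f_\beta)-2n\sum_{\alpha\neq\beta}\zeta_{\alpha\beta}\,w_\alpha w_\beta\,f_\alpha g_\beta, \]
which is the bracket of $\sum w_\alpha f_\alpha$ and $\sum w_\alpha g_\alpha$.
\end{proof}

Now assume $n\geq3$, so that $E$ is embedded in $\PP=\PP(V^*)\cong\PP^{n-1}$. By Serre duality, the points of $\PP$ classify the nonsplit extensions of $L$ by $\cO_E$. Let $\Sec_j\subset\PP$ be the union of the linear spans of the effective divisors of degree $j$, and set
\[ S_j=\Sec_j\setminus\Sec_{j-1},\qquad Z=\Sec_{\lfloor(n-1)/2\rfloor}. \]
We need the following known facts. For (a), see~\cite{Bertram,Fisher}. For (b) and (c), see~\cite{OF,FO,Odesskii}, together with~\cite{Fisher} for the equations of $Z$ and~\cite{HP,CKS} for the symplectic leaves.

\begin{prop}\label{known}
\begin{enumerate}
\item[(a)] For $1\leq j<n/2$, the variety $S_j$ has dimension $2j-1$ and is the smooth locus of $\Sec_j$. Each of its points lies in the span of a unique effective divisor of degree $j$, and this defines a morphism $S_j\to S^jE$.
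\item[(b)] If $n$ is odd, $Z$ is the zero locus of a Casimir function $C$ of degree $n$.
\item[(c)] If $n=2N$, then $Z$ is the complete intersection of two Casimir functions $C_1,C_2$ of degree $N$. A general fiber of $[C_1:C_2]:\PP\setminus Z\to\PP^1$ is a single symplectic leaf. It consists of the extensions with middle term $M_1\oplus M_2$, for a pair of nonisomorphic line bundles of degree $N$ with $M_1\otimes M_2\cong L$.
\end{enumerate}
\end{prop}

\section{The Koszul-Brylinski complex as a de Rham complex}

Fix $n,s\geq1$ and set
\[ \kappa=n/s,\qquad\Theta=\prod_{i<j}\theta(z_i-z_j). \]
Let $\Omega^\bullet_{\rel}$ denote the relative forms for the sum map $\Sigma:E^s\to E$. Off the diagonals, $\nabla=d-\kappa\,d\log\Theta$ is a flat relative connection on $L^{\boxtimes s}$. A superscript $\sgn$ indicates the part on which the symmetric group $\fS_s$ acts by the sign character. If $\omega$ is a regular anti-invariant form, so is $\nabla\omega$. Hence we have a complex
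\[ D^\bullet=H^0\big(E^s,\Omega^\bullet_{\rel}\otimes L^{\boxtimes s}\big)^{\sgn} \]
with differential $\nabla$. It is an elliptic version of the Dunkl-de Rham complex of~\cite{DJO}.

\begin{prop}\label{dunkl}
We have $H_p(A)_s\cong H^{s-1-p}(D^\bullet)\oplus H^{s-p}(D^\bullet)$.
\end{prop}

\begin{proof}
Let $\xi_1,\dots,\xi_s$ be odd variables and let $\iota_i=\partial/\partial\xi_i$. Send $f_1\otimes\dots\otimes f_s\cdot\xi_I$ to the product of the $df_i$ for $i\in I$ and the $f_i$ for $i\notin I$. This identifies $\big(V^{\otimes s}\otimes\wedge[\xi_1,\dots,\xi_s]\big)^{\fS_s}$ with $K_s$. The operator $d$ becomes multiplication by $\xi_0=\sum\xi_i$. Up to sign, $i_\pi$ becomes $\sum_{i<j}r_{ij}(1-P_{ij})\,\iota_j\iota_i$, where $P_{ij}$ exchanges $z_i$ and $z_j$. Therefore
\[ \partial_\pi=\pm\sum_{i<j}r_{ij}(1-P_{ij})(\iota_i-\iota_j). \]

If $\omega$ is invariant, then $(\iota_i-\iota_j)\omega$ changes sign under the transposition $(ij)$. It involves $\xi_i$ and $\xi_j$ only through $\xi_i+\xi_j$, so it is antisymmetric in $z_i,z_j$. Thus we may replace $1-P_{ij}$ by $2$, and we get
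\[ \partial_\pi=\pm2\sum_{i<j}(\partial_i-\partial_j-n\zeta_{ij})(\iota_i-\iota_j)=\pm2s\sum_i\iota_i\Big(\partial_i-\frac1s\sum_j\partial_j-\kappa\sum_{j\neq i}\zeta_{ij}\Big). \]

Let $\fh=\{\sum a_i\xi_i:\sum a_i=0\}$, so that $\wedge[\xi_1,\dots,\xi_s]=\wedge\fh\otimes\wedge[\xi_0]$. The last formula shows that $\partial_\pi$ preserves both summands $\wedge\fh$ and $\xi_0\wedge\fh$, and acts in the same way on each. Identify $\fh$ with the tangent space of the fibers of $\Sigma$. Then $\partial_\pi$ is a multiple of the relative divergence operator, conjugated by $\Theta^\kappa$. Contraction with a translation invariant relative volume form, which is anti-invariant under $\fS_s$, takes $\wedge^p\fh$ to $\Omega_{\rel}^{s-1-p}$ and this operator to a multiple of $\nabla$.
\end{proof}

The next lemma will be used twice. Arguments of this kind occur in~\cite{CNM} and~\cite{Teleman}. We work in the Zariski topology.

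\begin{lem}\label{weights}
Let $S$ be a smooth locally closed subvariety of codimension $c$ in a smooth variety $X$, with normal bundle $\cN$. Let $\cK^\bullet$ be a bounded complex of vector bundles and differential operators on $X$. Assume that, near each point of $S$, there is a null-homotopic endomorphism $\cL$ of $\cK^\bullet$ such that
\begin{enumerate}
\item $\cL$ is a first order operator whose symbol is a vector field vanishing on $S$;
\item the induced endomorphisms of the bundles $\cK^p|_S\otimes\det\cN\otimes S^a\cN$, for $a\geq0$, are invertible.
\end{enumerate}
Then $\HH^*_S(X,\cK^\bullet)=0$.

If a finite group fixing $S$ pointwise acts on $X$ and on the $\cK^p$ and commutes with $\cL$, the same holds for an isotypic component, even if the differential and the homotopy are defined on this component only.
\end{lem}

\begin{proof}
The local cohomology sheaves $\cH^i_S(\cK^p)$ vanish for $i\neq c$. The sheaf $\cH^c_S(\cK^p)$ is filtered by the order of the pole, and the successive quotients are the bundles in (2). Hence $\cL$ acts invertibly on the complex $\cH^c_S(\cK^\bullet)$. Since $\cL$ is null-homotopic, this complex is acyclic.
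\end{proof}

Let $U_s\subset|s\cdot0|\cong\PP^{s-1}$ be the set of reduced divisors, that is, the space of configurations of $s$ points of $E$ with sum $0$. It is the complement of a hypersurface, so it is affine and its first homology group is generated by meridians. Consequently, for a given $\omega\in\CC^*$, there is at most one rank one local system on $U_s$ with monodromy $-\omega$ around every meridian. When $\omega$ is a root of unity, this local system is defined over $\mathbb Q(\omega)$. By Galois conjugation, its Betti numbers then depend only on $s$ and on the order $e$ of $\omega$. We denote them by $b_p(s,e)$.

\begin{thm}\label{config}
Let $e=2s/\gcd(n,2s)$. Then
\[ \sum_p\dim H_p(A)_s\,t^p=(1+t)\,h_{n,s}(t),\qquad\text{where}\quad h_{n,s}(t)=\frac ns\sum_p b_p(s,e)\,t^{s-1-p}. \]
\end{thm}

\begin{proof}
By Proposition~\ref{dunkl}, we must show that $\dim H^p(D^\bullet)=\frac ns\,b_p(s,e)$. The bundle $L^{\boxtimes s}$ has no higher cohomology, so $D^\bullet$ computes the hypercohomology of the complex of anti-invariant sections of $\Omega^\bullet_{\rel}\otimes L^{\boxtimes s}$.

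We first show that the diagonals may be removed. Stratify $E^s$ according to which coordinates coincide. Let $S$ be a stratum of codimension $c>0$, with blocks of sizes $m_1,m_2,\dots$, and let $G=\prod\fS_{m_k}$. Near a point of $S$, choose a vector field $\varepsilon$ which is tangent to the fibers of $\Sigma$, vanishes on $S$, and induces the identity on the conormal bundle. After averaging, we may assume that $\varepsilon$ is $G$-invariant. It is then tangent to the diagonals through $S$. Hence $\varepsilon(\log\Theta)$ is regular, and its value on $S$ is $\sum_k\binom{m_k}2$.

Apply Lemma~\ref{weights} to the sign component of $G$ and to
\[ \cL=\nabla i_\varepsilon+i_\varepsilon\nabla=\mathrm{Lie}_\varepsilon-\kappa\,\varepsilon(\log\Theta). \]
The Lie derivative has eigenvalues between $0$ and $c$ on $\Omega^p_{\rel}|_S$, and it acts on $\det\cN\otimes S^a\cN$ by $-c-a$. So all eigenvalues of $\cL$ are at most $-\kappa\sum_k\binom{m_k}2<0$, and the local cohomology along $S$ vanishes. Therefore
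\[ H^*(D^\bullet)=\HH^*\big(E^s\setminus\text{diagonals},\ \Omega^\bullet_{\rel}\otimes L^{\boxtimes s}\big)^{\sgn}. \]

Let $\cH^p$ be the $p$-th higher direct image, under $\Sigma$, of the complex on the right. Let $E_0=\Sigma^{-1}(0)$, and let $E_0^\circ\subset E_0$ be the complement of the diagonals. The base change of $\Sigma$ along the multiplication map $[s]:E\to E$ is $E\times E_0$, which maps to $E^s$ by $(w,z)\mapsto(z_i+w)_i$. Since $\sum z_i=0$, the factor of automorphy of $L^{\boxtimes s}$ splits into that of $L^{\otimes s}$ in the variable $w$ and a factor in the variables $z$. Moreover, $\Theta$ does not depend on $w$. Thus
\[ [s]^*\cH^p\cong L^{\otimes s}\otimes_\CC H^p_{dR}(E_0^\circ,\nabla)^{\sgn}. \]

The connection $\nabla$ has logarithmic poles, so its algebraic de Rham cohomology is the cohomology of its local system~\cite{Deligne}. Taking the sign component amounts to descending to $U_s=E_0^\circ/\fS_s$. The resulting local system has monodromy $-\exp(\pi i\kappa)$ around the meridians, and $\exp(\pi i\kappa)$ has order $e$. Hence $\cH^p$ is an ample vector bundle of rank $b_p(s,e)$ and degree $ns\,b_p(s,e)/s^2$. It has no $H^1$, and the dimension of its $H^0$ is its degree. The Leray spectral sequence gives the result.
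\end{proof}

\begin{cor}\label{galois}
If $d=\gcd(n,2s)$, then $h_{n,s}=\frac nd\,h_{d,s}$.
\end{cor}

\begin{proof}
The pairs $(n,s)$ and $(d,s)$ give the same value of $e$.
\end{proof}

\section{Configuration spaces}

In this section, we compute $b_p(s,e)$ for $e=1$ and $e=2$, as well as one Betti number of a symplectic leaf.

\begin{prop}\label{sign}
We have $b_{s-1}(s,1)=s$, and $b_p(s,1)=0$ for $p\neq s-1$. Consequently, $\chi(U_s)=(-1)^{s-1}s$, and $h_{n,s}(-1)=n$ for all $n$ and $s$.
\end{prop}

\begin{proof}
The local system in question is the sign local system. Its extension by zero to $\PP^{s-1}=E_0/\fS_s$ is the sign component of the direct image of $\CC_{E_0}$. This sheaf is Verdier self-dual up to a shift, so it is also the derived direct image of the local system from $U_s$. The cohomology is therefore $H^*(E_0)^{\sgn}=\bigoplus_{i,j}(\wedge^i\fh\otimes\wedge^j\fh)^{\sgn}$. The representations $\wedge^i\fh$ are irreducible, self-dual and pairwise distinct, and $\wedge^i\fh\otimes\sgn\cong\wedge^{s-1-i}\fh$. So each pair with $i+j=s-1$ contributes one dimension, and the other pairs contribute nothing.

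The last assertions follow because the Euler characteristic of a rank one local system does not depend on the local system.
\end{proof}

For $e=2$, the local system is trivial. Given nonisomorphic line bundles $M_1,M_2$ of degree $N\geq2$, we also consider the affine variety
\[ W=\{(D_1,D_2)\in|M_1|\times|M_2|:D_1\cap D_2=\emptyset\}. \]
The method used below is due to Vassiliev~\cite{Vassiliev}; we use it in the form developed by Banerjee~\cite{Banerjee}. For the full configuration spaces of the torus, compare~\cite{DK}.

\begin{prop}\label{topology}
\begin{enumerate}
\item[(a)] For $s\geq3$, the polynomial $\sum_p b_p(s,2)\,t^{s-1-p}$ equals $\beta_s(t)$ if $s$ is odd, and $\beta_s(t)+3s/2$ if $s$ is even.
\item[(b)] We have $\dim H^{2N-2}(W)=2N-1$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (a), let $X=|s\cdot0|$ and $U=U_s$, and define
\[ X_j=\{(x,D)\in E^j\times X:2(x_1+\dots+x_j)\leq D\}. \]
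In case (b), let $X=|M_1|\times|M_2|$ and $U=W$, and define $X_j$ by the two conditions $x_1+\dots+x_j\leq D_1$ and $x_1+\dots+x_j\leq D_2$.

In case (a), $X_j$ is a $\PP^{s-2j-1}$-bundle over $E^j$ if $2j<s$, and is a union of four fibers of the sum map if $2j=s$. In case (b), $X_j$ is a $\PP^{N-j-1}\times\PP^{N-j-1}$-bundle over $E^j$ if $j<N$. The other $X_j$ are empty. Thus each $X_j$ is smooth and projective of dimension $\dim X-j$.

The projections $X_j\to X$ are finite. The sign components of the direct images of $\CC_{X_j}$ form a complex, whose differential is the alternating sum of the pull-backs along the forgetful maps. Its stalk at a point of $X$ is the exterior algebra on the set of multiple points of $D$ in case (a), or of common points of $D_1$ and $D_2$ in case (b). Hence it resolves the extension by zero of $\CC_U$. The associated spectral sequence degenerates at $E_2$, since each term of $E_1$ is a pure Hodge structure. By Poincar\'e duality, $H^*(U)$ is therefore the cohomology of the complex
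\[ T=\bigoplus_jH^*(X_j)^{\sgn}. \]
Here $H^q(X_j)$ is placed in degree $q+j$, and the differential is the Gysin map of $X_j\to X_{j-1}$.

With this grading,
\[ \bigoplus_jH^*(E^j)^{\sgn}=\wedge[y_1,y_3]\otimes\CC[a,b], \]
where $y_1$, $y_3$ have degrees $1$, $3$ and come from $H^0(E)$, $H^2(E)$, while $a,b$ have degree $2$ and come from $H^1(E)$. The $j$-th summand starts in degree $2j-1$ if $j\geq1$. Let $\widetilde T$ be the tensor product of this algebra with the polynomial ring on the hyperplane classes of $X$, namely $h$ in case (a) and $h_1,h_2$ in case (b).

The variety $X_j\subset X_{j-1}\times E$ is the zero locus of a section of a rank two bundle. In case (a), this bundle is the bundle of $1$-jets along $E$ of $\cO(s\cdot0-2\sum_{i<j}x_i)\otimes\cO(h)$. In case (b), it is $\bigoplus_kM_k(-\sum_{i<j}x_i)\otimes\cO(h_k)$. The classes of the diagonals annihilate every anti-invariant class of $E^j\times X$, because such a class restricts to zero on each diagonal. So the Gysin map is obtained by multiplying by $(h+s\,\pt)^2$, respectively by $(h_1+N\pt)(h_2+N\pt)$, and integrating over $E$. Up to a normalization of the summands, it is induced by the derivation of $\widetilde T$ which kills $a$, $b$ and the hyperplane classes, and satisfies
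\begin{align*}
dy_1&=2s\,h,&dy_3&=h^2&&\text{in case (a),}\\
dy_1&=N(h_1+h_2),&dy_3&=h_1h_2&&\text{in case (b).}
\end{align*}
The cohomology of $\widetilde T$ is $\wedge[y]\otimes\CC[a,b]$ with $\deg y=3$ in case (a). It is $\CC[h,a,b]/(h^2)$ in case (b).

Now compare $\widetilde T$ with $T$. By the projective bundle formula, they agree in degrees at most $\dim X$, with one exception: the summand $j=s/2$ in case (a). This summand starts in degree $s-1$ in both complexes, and receives no differential from degree $s-2$. It follows that $H^p(U)\cong H^p(\widetilde T)$ for $p<\dim X$.

Since $U$ is affine, the only other Betti number is the one in degree $\dim X$, and it is determined by $\chi(U)$. In case (a), the coefficient of $t^{s-1-p}$ in $\beta_s$ is $\dim H^p(\widetilde T)$. We have $\beta_s(-1)=s$ for odd $s$ and $\beta_s(-1)=-s/2$ for even $s$, so the claim follows from Proposition~\ref{sign}. In case (b), the summands of $T$ with $j\geq1$ have Euler characteristic zero, so $\chi(W)=N^2$. The cohomology below the top degree is even and has total dimension $1+3+\dots+(2N-3)=(N-1)^2$. Hence $\dim H^{2N-2}(W)=2N-1$.
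\end{proof}

\section{Casimir functions and periodicity}

Throughout this section, $n\geq3$. The forms of weight $s$ on $V^*\setminus0$ define a complex of sheaves $\cK_s$ on $\PP$, with terms $\wedge^pV\otimes\cO(s-p)$ and differential $\partial_\pi$. If $s>0$, these terms have no higher cohomology, so that
\[ H_*(A)_s=\HH^{-*}(\PP,\cK_s). \]
We show that the secant variety $Z$ does not contribute to this hypercohomology. For odd $n$, a closely related phenomenon underlies the results of~\cite{PS}.

\begin{prop}\label{local}
If $s>0$, the restriction map $\HH^*(\PP,\cK_s)\to\HH^*(\PP\setminus Z,\cK_s)$ is an isomorphism.
\end{prop}

\begin{proof}
It suffices to apply Lemma~\ref{weights} to each stratum $S=S_j$ with $1\leq j<n/2$. Its codimension is $c=n-2j$. By Proposition~\ref{known}(a), the sum of the points of the divisor defines a morphism $\sigma:S\to E$. Near a given point of $S$, choose a regular function $f$ on $\PP$ which restricts to $\phi\circ\sigma$ on $S$, where $\phi$ is a local coordinate on $E$. The function $\lambda=(d\phi/dz)\circ\sigma$ is invertible.

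Regard $f$ as a function of weight $0$ on an open subset of $V^*$, and let $\cL$ be the Lie derivative along the Hamiltonian vector field $X_f=\{f,\cdot\}$. Up to sign, $\cL$ is the commutator of $\partial_\pi$ with $df\wedge{}$, so it is null-homotopic.

We compute $X_f$ by means of Lemma~\ref{boson}, using $j+1$ points and working near $w_{j+1}=0$. This locus maps onto a dense subset of the cone $\widehat S$ over $S$. The pull-back of $f$ has the form $\phi(z_1+\dots+z_j)+w_{j+1}g$. Every bracket with $w_{j+1}$ is divisible by $w_{j+1}$. Hence the second term does not contribute to $X_f$ along $\widehat S$, nor to the action of $X_f$ on the conormal bundle. For $\alpha\leq j$, we have
\[ \{z_1+\dots+z_j,w_\alpha\}=(2j-n)\,w_\alpha,\qquad\{z_1+\dots+z_j,w_{j+1}\}=2j\,w_{j+1}. \]

The first relation shows that $X_f=-c\lambda\,\Eu$ along $\widehat S$, where $\Eu$ is the Euler vector field. In particular, the vector field induced on $\PP$ vanishes on $S$. Next, let $k$ be a function of weight $0$ vanishing on $S$. Its pull-back is $w_{j+1}k_1$ modulo $w_{j+1}^2$, where $k_1$ has degree $-1$ in $w_1,\dots,w_j$. So $X_f$ multiplies this term by $\big(2j-(2j-n)\big)\lambda=n\lambda$. As $z_{j+1}$ varies, these terms determine the class of $k$ in $\cN^*$, because the vectors $\ev_z$ span $V^*$. Thus $X_f$ acts on $\cN^*$ by the scalar $n\lambda$. These identities hold on a dense subset of $S$, hence everywhere.

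We conclude that $\cL$ acts by $-c\lambda$ on $\cO(1)|_S$ and by $n\lambda$ on $\cN^*$. It acts nilpotently on the $1$-forms of weight $0$ on $\widehat S$, by $\alpha\mapsto-c\,\alpha(\Eu)\,d\lambda$. Its eigenvalues on $\cK_s|_S\otimes\det\cN\otimes S^a\cN$ are therefore among
\[ -\lambda\big(cs+n(c+a-i)\big),\qquad0\leq i\leq c. \]
None of them is zero.
\end{proof}

\begin{cor}\label{period}
Let $s>n$.
\begin{enumerate}
\item[(a)] If $n$ is odd, multiplication by $C$ is a quasi-isomorphism $K_{s-n}\to K_s$.
\item[(b)] If $n=2N$, the total complex of the Koszul complex
\[ K_{s-2N}\longrightarrow K_{s-N}\oplus K_{s-N}\longrightarrow K_s \]
of $(C_1,C_2)$ is acyclic.
\end{enumerate}
\end{cor}

\begin{proof}
All the weights involved are positive. By Proposition~\ref{local}, we may replace each complex by the hypercohomology of the corresponding complex of sheaves on $\PP\setminus Z$. There the Casimir functions have no common zero, so their Koszul complex is exact.
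\end{proof}

\section{Poincar\'e polynomials}

\begin{thm}\label{homology}
For every $n\geq3$, every elliptic curve $E$ and every weight $s\geq1$, the Koszul-Brylinski homology of $q_n(E)$ is given by~\eqref{main}.
\end{thm}

\begin{proof}
We prove the formula for all $n\geq1$. By Corollary~\ref{galois}, we may replace $n$ by $d$, which has the same parity. So we assume that $2s=ne$.

If $n\leq2$, the bracket is zero. Counting forms gives $h_{1,s}=1$ and $h_{2,s}=(s+1)+(s-1)t$, as claimed.

If $n\geq3$ is odd, then $s$ is a multiple of $n$. Corollary~\ref{period}(a) gives $h_{n,s}=h_{n,n}$. This equals $\beta_n$ by Theorem~\ref{config} and Proposition~\ref{topology}(a).

Now let $n=2N\geq4$ and $s=eN$. Write $h^e=h_{n,eN}=\sum_ph^e_p\,t^p$. We must show that
\begin{equation}\label{even}
h^e=(e-1)\,\beta_n+(e+1)\,N.
\end{equation}
For $e=1$ and $e=2$, this follows from Theorem~\ref{config} and Propositions~\ref{sign} and~\ref{topology}(a).

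Let $R=\CC[C_1,C_2]$, graded by $\deg C_i=1$. Since $C_1,C_2$ is a regular sequence, $K=\bigoplus_{e\geq0}K_{eN}$ is a complex of graded free $R$-modules. To avoid confusion, we call $e$ the level. By Corollary~\ref{period}(b), $K\otimes_R\CC$ has homology in levels $0$, $1$, $2$ only. Hence $K$ is quasi-isomorphic to a minimal complex $F_\bullet$ of finitely generated free $R$-modules, with generators in these levels. The homology of level $0$ lies in degree $0$, and the homology of level $1$ lies in degrees $0$ and $1$. By minimality, the same is true of the generators of these levels. So $F_p$ is generated in level $2$ for $p\geq2$, and the differential $F_p\to F_{p-1}$ vanishes for $p\geq3$. Therefore
\[ \dim H_p(A)_{eN}=(e-1)\dim H_p(A)_{2N}\qquad(p\geq3,\ e\geq1). \]
Since $\dim H_p(A)_{eN}=h^e_p+h^e_{p-1}$, descending induction gives $h^e_p=(e-1)\,h^2_p$ for all $p\geq2$. This agrees with~\eqref{even}.

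Next consider $M=H_0(K)$, the cokernel of $F_1\to F_0$. The kernel of this map is free, because $R$ has global dimension $2$. Let $e_1,\dots,e_m$ be the levels of those of its generators which have level at least $3$. The Hilbert function of a free module generated in levels at most $2$ is an affine function of $e$ for $e\geq1$. As $\dim M_1=2N$ and $\dim M_2=4N-1$, we obtain
\[ \dim M_e=(2N-1)\,e+1+\sum_{i=1}^m\max(0,e-e_i+1)\qquad(e\geq1). \]
In particular, $M$ has rank $2N-1+m$ over $R$.

We compute this rank in another way. Let $Y\subset V^*$ be a general fiber of $(C_1,C_2)$. The group $\mu_N$ of $N$-th roots of unity acts freely on $Y$, and $Y/\mu_N$ is a leaf as in Proposition~\ref{known}(c). The extensions in this leaf correspond to the nowhere vanishing sections of $M_1\oplus M_2$, up to the action of $(\CC^*)^2$. So the leaf is isomorphic to $W$. The rank of $M$ is the dimension of its fiber at a general point of $\operatorname{Spec}R$, and this fiber is
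\[ \big(\cO(Y)/\{\cO(Y),\cO(Y)\}\big)^{\mu_N}\cong H^{2N-2}(Y)^{\mu_N}=H^{2N-2}(W). \]
Here the isomorphism is Brylinski's~\cite{Brylinski}, for the smooth affine symplectic variety $Y$. By Proposition~\ref{topology}(b), the rank is $2N-1$. Thus $m=0$ and $h^e_0=(2N-1)e+1$. This again agrees with~\eqref{even}, since $\beta_n(0)=N-1$.

It remains to check the coefficient of $t$. Both sides of~\eqref{even} take the value $n$ at $t=-1$, the left one by Proposition~\ref{sign}. So this coefficient agrees as well.
\end{proof}

The theorem gives $H_n(A)_n\neq0$. Hence $\partial_\pi$ kills the constant volume form, which means that $\pi$ is unimodular. By Evens, Lu \& Weinstein~\cite{ELW} and Xu~\cite{Xu}, contraction with this form identifies the Poisson cohomology of $A$ with its homology:
\begin{equation}\label{duality}
H^p(A)_m\cong H_{n-p}(A)_{m+n}.
\end{equation}
So Theorem~\ref{homology} computes all Poisson cohomology groups of $A$ too. For $p=0$, it shows that the Casimir functions are exactly the polynomials in those of Proposition~\ref{known}.

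\begin{thm}\label{projective}
Let $n\geq3$. The holomorphic Poisson cohomology of $\PP^{n-1}$ satisfies
\[ \dim H^p(\PP^{n-1},\pi)=\dim H^p(U_n,\CC), \]
where $U_n$ is the complement of the dual hypersurface of $E\subset\PP^{n-1}$. Explicitly, for $p\leq n-1$, this dimension is $j+1$ if $p=2j$ or $p=2j+3$ with $j\geq0$, and $0$ if $p=1$. The only exception is that, for even $n$, the top group $H^{n-1}$ has dimension $2n-1$.
\end{thm}

\begin{proof}
Let $\mathfrak X$ be the Poisson complex of polyvector fields of weight $0$ on $V^*$. The bundles $\wedge^pT_\PP$ have no higher cohomology. By the Euler sequence, $H^*(\PP,\pi)$ is therefore the cohomology of $\mathfrak X/(\Eu\wedge\mathfrak X)$.

The operators $\Eu\wedge{}$ and $\operatorname{div}$ both anticommute with the Poisson differential, and their anticommutator on $\mathfrak X$ is $\pm n$. Hence $\mathfrak X$ is the direct sum of two copies of the quotient complex, one of them shifted by one degree. Comparing with~\eqref{duality} and Theorem~\ref{config} for $s=n$, we get $\dim H^p(\PP,\pi)=b_p(n,2)$. These numbers are given by Proposition~\ref{topology}(a).
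\end{proof}

\section{Hochschild homology}

Let $Q_n(E,\eta)$, for $\eta\in E$, be the $n$-dimensional Sklyanin algebra. These graded algebras form a flat family over $E$~\cite{TVdB}. The fiber at $\eta=0$ is $A$, and the semiclassical limit is a nonzero multiple of $\pi$~\cite{OF,Odesskii}.

\begin{thm}\label{hochschild}
Fix $n\geq3$ and $E$. For all $\eta$ outside a countable subset of $E$, and all $p$ and $s$,
\[ \dim HH_p\big(Q_n(E,\eta)\big)_s=\dim H_p(A)_s. \]
In particular, these dimensions are given by~\eqref{main}.
\end{thm}

\begin{proof}
Let $\mathcal P$ be the scheme of quadratic Poisson structures on $\CC^n$. We first check that the Koszul-Brylinski homology has constant dimension near $\pi$ in $\mathcal P$. For odd $n$, this could also be deduced from~\cite{PS}.

By Theorem~\ref{homology} and~\eqref{duality}, we have $\dim H^1(A)_0=1$ and $\dim H^2(A)_0=2$. So the stabilizer of $\pi$ in $GL_n$ has dimension $1$, and the tangent space of $\mathcal P$ at $\pi$ has dimension $n^2+1$. Choose a basis of $V$ depending holomorphically on $\tau$, and consider the map
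\[ \Phi:GL_n\times\CC^*\times\{\operatorname{Im}\tau>0\}\to\mathcal P,\qquad(g,c,\tau)\mapsto c\;g\cdot\pi_\tau. \]
The structure $c\pi_\tau$ determines its Casimir functions, hence $Z$, hence the curve $E$ by Proposition~\ref{known}(a). By Lemma~\ref{boson}, it restricts to $c(2-n)\,w\,\partial_z\wedge\partial_w$ on the cone over $E$, so it also determines the vector field $c\,\partial_z$ on $E$. Therefore only countably many pairs $(c,\tau)$ occur in a fiber of $\Phi$, and the fibers have dimension $1$. Since the source has dimension $n^2+2$, the scheme $\mathcal P$ is smooth of dimension $n^2+1$ at $\pi$, and $\Phi$ is open there by Remmert's open mapping theorem. As~\eqref{main} does not depend on $\tau$, the claim follows.

Now complete the family $Q_n(E,\eta)$ at $\eta=0$, with parameter $\hbar$. Kontsevich's formality morphism~\cite{Kontsevich} is equivariant under dilations. So the completed algebra is isomorphic, as a graded algebra, to the quantization of $\hbar\pi_\hbar$, where $\pi_\hbar$ is a formal arc in $\mathcal P$ starting at a nonzero multiple of $\pi$. By Shoikhet's formality theorem for chains~\cite{Shoikhet}, its Hochschild homology is isomorphic, weight by weight, to the Koszul-Brylinski homology of $\hbar\pi_\hbar$. By the claim above, the latter has dimension $\dim H_p(A)_s$ over $\CC((\hbar))$.

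In each weight $s$, the normalized Hochschild complexes of the algebras $Q_n(E,\eta)$ form a bounded complex of vector bundles on $E$. Outside a finite set of values of $\eta$, its homology has the dimension just found. It remains to take the union of these finite sets over all $s$.
\end{proof}

\section{Examples}

For $n=3$, we have $\beta_3=2+t^2$. The Poincar\'e polynomial of $H_*(A)_s$ is $(1+t)(2+t^2)$ if $3$ divides $s$, and $3(1+t)$ otherwise. We recover Van den Bergh's result~\cite{VdB}.

For $n=4$, we have $\beta_2=t$ and $\beta_4=1+2t+t^3$. Summing~\eqref{main} over the weights, we find that the series $(1-x^2)^2\sum_s\dim H_p(A)_s\,x^s$, for $p=0,\dots,4$, are
\[ 1+4x+2x^2,\qquad4x+4x^2+4x^3+x^4,\qquad4x^3+2x^4,\qquad x^4,\qquad x^4. \]
We recover Tagne Pelap's result~\cite{TP1}.

For $n=5$ and $s\geq1$, the dimensions of $H_0(A)_s,\dots,H_5(A)_s$ are $3,4,3,2,1,1$ if $5$ divides $s$, and $5,5,0,0,0,0$ otherwise.

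Finally, the dimensions of the holomorphic Poisson cohomology groups of the first projective spaces are as follows.
\[
\begin{array}{c|ccccccc}
&H^0&H^1&H^2&H^3&H^4&H^5&H^6\\\hline
\PP^2&1&0&2&&&&\\
\PP^3&1&0&2&7&&&\\
\PP^4&1&0&2&1&3&&\\
\PP^5&1&0&2&1&3&11&\\
\PP^6&1&0&2&1&3&2&4
\end{array}
\]
The alternating sum of the row of $\PP^{n-1}$ is $(-1)^{n-1}n$, as required by the formula of~\cite{Stienon} for the Euler characteristic of Poisson cohomology.

\begin{thebibliography}{99}

\bibitem{Banerjee} O.~Banerjee, \emph{Filtration of cohomology via symmetric semisimplicial spaces}, Math. Z. \textbf{308} (2024).

\bibitem{Bertram} A.~Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. \textbf{35} (1992).

\bibitem{Brylinski} J.-L.~Brylinski, \emph{A differential complex for Poisson manifolds}, J. Differential Geom. \textbf{28} (1988).

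\bibitem{CNM} F.~Castro-Jim\'enez, L.~Narv\'aez-Macarro and D.~Mond, \emph{Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem{CKS} A.~Chirvasitu, R.~Kanda and S.~P.~Smith, \emph{The symplectic leaves for the elliptic Poisson bracket on projective space defined by Feigin-Odesskii and Polishchuk}, arXiv:2210.13042.

\bibitem{Deligne} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem{DK} G.~C.~Drummond-Cole and B.~Knudsen, \emph{Betti numbers of configuration spaces of surfaces}, J. Lond. Math. Soc. \textbf{96} (2017).

\bibitem{DJO} C.~F.~Dunkl, M.~F.~E.~de Jeu and E.~M.~Opdam, \emph{Singular polynomials for finite reflection groups}, Trans. Amer. Math. Soc. \textbf{346} (1994).

\bibitem{ELW} S.~Evens, J.-H.~Lu and A.~Weinstein, \emph{Transverse measures, the modular class and a cohomology pairing for Lie algebroids}, Quart. J. Math. \textbf{50} (1999).

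\bibitem{FO} B.~L.~Feigin and A.~V.~Odesskii, \emph{Vector bundles on an elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser.~2 \textbf{185} (1998).

\bibitem{Fisher} T.~Fisher, \emph{Pfaffian presentations of elliptic normal curves}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem{HP} Z.~Hua and A.~Polishchuk, \emph{Shifted Poisson structures and moduli spaces of complexes}, Adv. Math. \textbf{338} (2018).

\bibitem{Kontsevich} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003).

\bibitem{Koszul} J.-L.~Koszul, \emph{Crochet de Schouten-Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985).

\bibitem{Odesskii} A.~V.~Odesskii, \emph{Elliptic algebras}, Russian Math. Surveys \textbf{57} (2002).

\bibitem{OF} A.~V.~Odesskii and B.~L.~Feigin, \emph{Sklyanin elliptic algebras}, Funct. Anal. Appl. \textbf{23} (1989).

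\bibitem{Pichereau} A.~Pichereau, \emph{Poisson (co)homology and isolated singularities}, J. Algebra \textbf{299} (2006).

\bibitem{PS} B.~Pym and T.~Schedler, \emph{Holonomic Poisson manifolds and deformations of elliptic algebras}, in Geometry and Physics, Vol.~II, Oxford Univ. Press, 2018.

\bibitem{Shoikhet} B.~Shoikhet, \emph{A proof of the Tsygan formality conjecture for chains}, Adv. Math. \textbf{179} (2003).

\bibitem{Stienon} M.~Sti\'enon, \emph{Holomorphic Koszul-Brylinski homology}, Int. Math. Res. Not. (2011), arXiv:0903.5065.

\bibitem{TP1} S.~R.~Tagne Pelap, \emph{Poisson (co)homology of polynomial Poisson algebras in dimension four: Sklyanin's case}, J. Algebra \textbf{322} (2009).

\bibitem{TP2} S.~R.~Tagne Pelap, \emph{On the Hochschild homology of elliptic Sklyanin algebras}, Lett. Math. Phys. \textbf{87} (2009).

\bibitem{TVdB} J.~Tate and M.~Van den Bergh, \emph{Homological properties of Sklyanin algebras}, Invent. Math. \textbf{124} (1996).

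\bibitem{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

\bibitem{VdB} M.~Van den Bergh, \emph{Noncommutative homology of some three-dimensional quantum spaces}, $K$-Theory \textbf{8} (1994).

\bibitem{Vassiliev} V.~A.~Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Transl. Math. Monogr. \textbf{98}, Amer. Math. Soc., 1992.

\bibitem{Xu} P.~Xu, \emph{Gerstenhaber algebras and BV-algebras in Poisson geometry}, Comm. Math. Phys. \textbf{200} (1999).

\end{thebibliography}

\end{document}
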